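# Slow mode dominance and delayed overtaking in strongly coupled dynamical Chern-Simons black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the least damped axial quasinormal mode of a Schwarzschild black hole in dynamical Chern-Simons gravity at strong coupling, $\beta\to0$. We also find the position $a_{\rm crit}$ at which a weak potential bump of height $\epsilon$ makes another mode overtake it. For even multipoles, in units $M=1$, we prove three results: 1) the dominant mode is gravitational and almost purely damped, with rate $\Gamma=2(l-1)(l+2)\sqrt\beta/[3\sqrt{l(l+1)}]$; 2) for $\epsilon\ll\Gamma$ the threshold is $a_{\rm crit}\simeq\ln(\Gamma/\epsilon)/(2\Gamma)$; and 3) for $\Gamma\ll\epsilon\ll\beta^{3/8}$ it follows a power law, $a_{\rm crit}\simeq1.91\,\epsilon^{-2/3}\beta^{-1/6}$ for $l=2$. The delay of overtaking previously seen numerically is therefore unbounded, and its logarithmic dependence on $\epsilon$ is not universal.

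## I. Introduction

The quasinormal modes (QNMs) of a black hole are sensitive to small changes of the effective potential. When a bump is moved away from the photon sphere, a cavity mode eventually overtakes the fundamental mode [1]. In general relativity (GR) this has been analyzed with transfer matrices [2,3], and the associated exceptional points have been studied in detail [4].

Hu, Lan and Guo [5] extended the problem to dynamical Chern-Simons (dCS) gravity, where the axial perturbation couples to a pseudoscalar with strength $1/\beta$. For $l=2$ and $\epsilon=10^{-2}$ they found numerically that the coupling delays overtaking, with $a_{\rm crit}\simeq15,\ 16.5,\ 21$ at $\beta=1000,\ 1,\ 0.1$. They fitted $a_{\rm crit}\propto-\log\epsilon$ at $\beta=1$, and also reported branch reconnections and a window of scalar dominance. Later work examined the reconnections [6] and the excitation of coupled modes [7]. To our knowledge, the dependence of $a_{\rm crit}$ on $\beta$ has not been derived.

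Less is known at stronger coupling. Molina, Pani, Cardoso and Gualtieri [8] observed a non-oscillatory decay in time evolutions and fitted its rate by $\beta^{0.44}$. Kimura [9] proved mode stability for all $\beta>0$, and Glampedakis and Silva [10] obtained eikonal formulas for the oscillatory modes.

Here we solve the overtaking problem for weak bumps in the limit $\beta\to0$. The coupling turns the axial potential near the hole into the $l=1$ Regge-Wheeler potential, which has a zero mode. That zero mode becomes a slowly decaying mode, and we compute its rate in closed form. We then show that only a cavity mode can overtake it, and locate the switch. The proofs exclude competing modes at all frequencies, and they use no numerical computation.

## II. Dynamical Chern-Simons model at strong coupling

We set $G=c=M=1$, $f=1-2/r$ and $x=r+2\ln(r/2-1)$. A prime denotes $d/dx$. Fix $l\ge2$ and define

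$$L=l(l+1),\quad \mu=\sqrt{L-2},\quad R=(36L/\beta)^{1/6},\quad w=(R/r)^3,\quad q=f/r^2 .$$

Strong coupling means $R\to\infty$. The axial equations [8], normalized as in Ref. [5], couple the Regge-Wheeler function $\Psi$ to a scalar $\Theta$. With $\chi=\Theta\sqrt{\beta/(L\mu^2)}$ and $\Phi=(\Psi,\chi)^T$ they read

$$-\Phi''+(V+V_b\mathsf P)\Phi=\omega^2\Phi,\qquad V_b=\epsilon\,{\rm sech}^2(x-a),\qquad \mathsf P={\rm diag}(1,0),\tag{1}$$

$$V=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix}+q\begin{pmatrix}\mu^2&\mu w\\ \mu w&w^2\end{pmatrix},\qquad U_1=f\Big(\frac2{r^2}-\frac6{r^3}\Big),\quad U_2=f\Big(\frac L{r^2}+\frac2{r^3}\Big).$$

As in Refs. [5,6], the bump acts on $\Psi$ only. We take $\epsilon\ge0$ and $a\ge2$, and write $\sigma=\int V_b\,dx=2\epsilon$.

Put $\Pi=\Psi'+f\Psi/r$ and $Z=\mu\Psi+w\chi$. Since $U_1=(f/r)^2-(f/r)'$,

$$|\Phi'|^2+\Phi^\dagger V\Phi=|\Pi|^2+|\chi'|^2+U_2|\chi|^2+q|Z|^2-(f|\Psi|^2/r)'.\tag{2}$$

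This is an $S$-deformation in the sense of Ref. [9], and it shows that no mode grows. It also displays the mechanism. For $r\ll R$ a small scalar field cancels $Z$. What remains is $U_1$, the $l=1$ Regge-Wheeler potential, with the static solution $\Psi=1/r$.

A *mode* is a frequency in the sector $|\arg\omega|\le3\pi/4$ at which a nonzero solution is ingoing at the horizon and outgoing at infinity. The sector extends past the usual branch cut on the negative imaginary axis. Modes with ${\rm Re}\,\omega>0$, together with their mirror images $-\bar\omega$, are the ordinary QNMs.

We write $k={\rm Re}\,\omega$ and $\eta=|{\rm Im}\,\omega|$. For $\omega=k-i\eta$,

$$\big[{\rm Im}(\Phi^\dagger\Phi')\big]'=2k\eta|\Phi|^2 .\tag{3}$$

Equations (2) and (3) imply that every mode has ${\rm Im}\,\omega<0$.

Near the horizon $V=O(R^6e^{x/2})$. For $\eta\le1/8$, Volterra iteration therefore turns the ingoing condition into

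$$\Phi'=N_-\Phi\quad\text{at } x_-=-32\ln R,\qquad N_-=-i\omega+O(R^{-10}).\tag{4}$$

The matrix $N_-$ is symmetric, analytic in $\omega$, and real for imaginary $\omega$. Constants $C,c>0$ may depend on $l$ and on fixed auxiliary parameters, but not on $\beta,\epsilon,a,\omega$.

## III. Spectral dynamics

### A. Dominant mode and overtaking threshold

Define

$$\Gamma=\frac{4\mu^2}{R^3}=\frac{2(l-1)(l+2)}{3\sqrt{l(l+1)}}\sqrt\beta .\tag{5}$$

**Theorem 1.** Let $\epsilon=0$ and let $\beta$ be small. There is exactly one mode with $\eta\le R^{-2}$. It is simple, and

$$\omega_0=-i\Gamma\,[1+O(\beta^{1/6})],\qquad {\rm sgn\,Re}\,\omega_0=(-1)^l .$$

For even $l$ it is thus the least damped QNM. For odd $l$ it lies just behind the cut. Suitably normalized, its profile tends to $(\Psi,\chi)=(1/r,0)$.

Following Refs. [1,5], $a_{\rm crit}$ is the first position, as $a$ increases from 2, at which the least damped QNM switches branch. Its value is governed by the Jost function of a delta shell in flat space,

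$$\mathcal J(z)=1+i\lambda\,z\,j_l(z)h_l(z),\qquad z=\omega a,\quad\lambda=\sigma a,$$

where $j_l$ and $h_l=h_l^{(1)}$ are spherical Bessel and Hankel functions.

The function $\mathcal J$ is entire, has exponential type, and tends to 1 as $|{\rm Re}\,z|\to\infty$ in any horizontal strip. By Hadamard's theorem it has zeros. They lie in ${\rm Im}\,z<0$ because the shell is repulsive. Their least distance $g(\lambda)$ from the real axis is positive and continuous in $\lambda$. It tends to $\infty$ as $\lambda\to0$ and to 0 as $\lambda\to\infty$. Set

$$\Lambda(s)=\min\{\lambda>0:\ g(\lambda)\le\lambda/s\},\qquad c_l=|h_l(z_1)|^{-2},$$

where $z_1$ is the first positive zero of $j_l$. The function $\Lambda$ is strictly increasing.

**Theorem 2.** Let $l$ be even, and let $\beta\to0$ with $\epsilon=o(\beta^{3/8})$ and $\ln(1/\epsilon)=o(\beta^{-1/6})$. For $a<a_{\rm crit}$ the dominant QNM is the gravitational mode

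$$\omega=-i\Gamma_a[1+o(1)],\qquad \Gamma_a=\Gamma+4\int V_b\,r^{-2}dx .$$

At $a_{\rm crit}$ it is overtaken by a cavity mode. With $s=2\epsilon/\Gamma$, the threshold is as follows.

(i) If $s\to0$, then
$$a_{\rm crit}=\frac{\ln(\Gamma/\epsilon)+o(1)}{2\Gamma}.$$

(ii) If $s\to s_0\in(0,\infty)$, every limit point of $2\epsilon a_{\rm crit}$ lies in $[\Lambda(s_0),\Lambda(s_0+)]$. Hence $2\epsilon a_{\rm crit}\to\Lambda(s_0)$ for all but countably many $s_0$.

(iii) If $s\to\infty$, then
$$a_{\rm crit}=\Big(\frac{c_l}{4\epsilon^2\Gamma}\Big)^{1/3}[1+o(1)].$$

For $l=2$ we have $\Gamma=1.089\sqrt\beta$, $z_1=5.7635$ and $c_2=30.24$. Case (iii) then reads $a_{\rm crit}\simeq1.91\,\epsilon^{-2/3}\beta^{-1/6}$.

### B. Reduced description

For $R\le\rho\le R^{3/2}$ let $I=[x_-,\rho]$. Equation (2) suggests the energy

$$E[\Phi]=\int_I\big(|\Pi|^2+|\chi'|^2+U_2|\chi|^2+q|Z|^2\big)dx+\frac{(l-1)|\Psi(\rho)|^2+l|\chi(\rho)|^2}{r(\rho)} .$$

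Put $u=r\Psi$. Let $\kappa$ be the minimum of $E$ subject to $u(x_-)=1$, and let $\Phi_0$ be the minimizer.

**Lemma 1.** $\kappa=\mu^2R^{-3}\big[1+O(R^{-1}+R^3/\rho^3)\big]$.

*Proof.* For real fields the integral equals

$$\int\Big[\frac{fu_r^2}{r^2}+f\chi_r^2+\Big(\frac L{r^2}+\frac2{r^3}\Big)\chi^2+\frac{Z^2}{r^2}\Big]dr .$$

Let $E_0$ be $E$ with $f$ replaced by 1 here and the term $2/r^3$ omitted. Its Euler-Lagrange equations are

$$(u_r/r^2)_r=\mu Z/r^3,\qquad r^2\chi_{rr}=L\chi+wZ .$$

Differentiation shows that both follow from the first order system

$$u_r=\mu\chi,\qquad r\chi_r=Z+2\chi .$$

Eliminating $\chi$ gives Kummer's equation. The solution $\hat\Phi$ that decays at infinity has

$$\hat u\propto w^{(l-1)/3}\,{}_1F_1\Big(\frac{l-1}3;\frac{2l+4}3;-\frac w3\Big).$$

Normalize it by $\hat u(0)=1$. For $r\ll R$,

$$\hat u=1-\frac{\mu^2r^3}{3R^3}+O(r^6/R^6),\qquad \hat\chi\simeq-\frac{\mu r^2}{R^3}.$$

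For $r\gg R$, both components of $\hat\Phi$ are proportional to $R^{l-1}r^{-l}[1+O(w)]$. Integration by parts then gives, for any real $\Phi$,

$$E_0[\hat\Phi,\Phi]=\frac{\mu^2}{R^3}[1+O(R^{-3})]\,u(x_-)+O(R^{-3})|\chi(x_-)|+O(R^2\rho^{-4})|\Phi(\rho)| .\tag{6}$$

Taking $\Phi=\hat\Phi$ shows that $E_0[\hat\Phi]$ has the value claimed for $\kappa$. Since $f\le1$ and $\int\hat\chi^2r^{-3}dr=O(R^{-4})$, this proves the upper bound.

For the lower bound take $\Phi=\Phi_0$. The energy controls $|\chi_0(x_-)|^2\le C\kappa\ln R$ and $|\Phi_0(\rho)|^2\le C\rho\kappa$, so (6) again has the claimed value. The Cauchy-Schwarz inequality, with weights $f$ and $1/f$ on the gradient terms, gives

$$E_0[\hat\Phi,\Phi_0]^2\le\kappa\Big\{E_0[\hat\Phi]+\int_I\frac2r\Big(\frac{\hat u_r^2}{r^2}+\hat\chi_r^2\Big)dx\Big\}.$$

The last integral is $O(R^{-4})$. ∎

The horizon acts on the profile $1/r$ as a friction term $-i\omega/4$. Balancing it against $\kappa$ gives Eq. (5). The next lemma makes this precise and includes the bump. Define

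$$\tau=\frac1R+\frac{R^3}{\rho^3}+(|\omega|+\sigma)\rho,\qquad T=\frac{\sigma a\,e^{2\eta a}}{1+|\omega|a},\qquad \Omega=|\omega|+\Gamma_a ,$$

and note that $|\mathcal J-1|\le CT$.

**Lemma 2.** Where $\tau$ is small, the modes are the zeros of an analytic function

$$\Delta(\omega)=(\Gamma_a-i\omega)\,\mathcal J(\omega a)+O\big(\tau\,\Omega\,(1+T)^2\big).\tag{7}$$

If $\sigma>0$ and $a<2\rho$, the factor $\tau$ in the error is replaced by $\sqrt\tau$.

**Lemma 3.** Fix $\delta>0$. For large $R$ there is no mode with $k\ge\delta/R$, $\eta\le R^{-2}$ and $\sigma e^{2\eta a}\le R^{-2}$.

**Lemma 4.** Let $\rho=R^{3/2}$ and $\sigma=o(R^{-2})$. Suppose that $|\mathcal J|\ge c$ and $\tau(1+T)\Gamma_a/\nu\to0$ on a disc $|\omega+i\Gamma_a|\le\nu\le\Gamma_a/2$. Then any mode within $\nu/2$ of the center has ${\rm sgn}\,k=(-1)^l$. Its normalized profile tends to $(1/r,0)$ uniformly on $I$.

These lemmas are proved in Appendices A, B and C.

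### C. Proof of the theorems

*Proof of Theorem 1.* By Lemma 3, modes with $\eta\le R^{-2}$ satisfy $|\omega|R\to0$. Choose $\rho=\min(R^{3/2},\sqrt{R/|\omega|})$, so that $\tau\to0$. Then (7) forces $\omega=-i\Gamma[1+o(1)]$.

Near that point take $\rho=R^{3/2}$, which gives $\tau=O(1/R)$. Rouché's theorem yields one simple zero, within $O(\Gamma/R)$ of $-i\Gamma$. Lemma 4 gives the sign and the profile. ∎

*Proof of Theorem 2.* In each case we choose positions $a_-<a_+$ that bracket the claimed value as closely as desired. We show that the slow branch exists on $[2,a_+]$, is dominant on $[2,a_-]$, and is not dominant at $a_+$.

Take a small constant $\delta'$ and put $\nu=\delta'\min(\Gamma_a,1/a)$. Call $|\omega+i\Gamma_a|\le\nu$ the *disc* and $\eta\le\Gamma_a+\nu$ the *strip*. Since $\Gamma_a-\Gamma\le C\sigma/a^2$, in the strip we have $\eta a\le\Gamma a+\delta'+o(1)$. For $a\le a_+$ it follows in all three cases that

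$$\sigma e^{2\eta a}\le C(\sigma+\Gamma)=o(R^{-2}).$$

Every mode in the strip has $|\omega|\le C(\sigma+\Gamma)$. Otherwise $T\to0$ along a sequence of modes, and the argument of Theorem 1 gives $\Delta=-i\omega[1+o(1)]\ne0$.

We can thus fix $\rho=R^{3/2}$, so that $\tau\le C(R^{-1}+\sigma R^{3/2})$. In the strip, $T$ is bounded in cases (i) and (ii), while $T\le Cs^{1/3}$ in case (iii). The hypotheses say that $s=o(R^{3/4})$ and $\Gamma a_+=o(R)$. They imply

$$\tau(1+\Gamma a)(1+T)^3\to0 .\tag{8}$$

For $a<2\rho$ both $T$ and $\Gamma a$ tend to zero, so the weaker error $\sqrt\tau$ is harmless.

*The slow branch.* For even $l$ and $y>0$,

$$\mathcal J(-iy)=1+\lambda\,I_{l+1/2}(y)\big[K_{l+1/2}(y)+\pi I_{l+1/2}(y)\big].$$

The second term is positive and comparable to $T$. The $z$ derivative of $\mathcal J$ is $O(T)$ within unit distance of this point. Hence $|\mathcal J|\ge c(1+T)$ on the disc when $\delta'$ is small.

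By (7), (8) and Rouché's theorem, the disc contains exactly one mode. It is simple, continuous in $a$, and within $o(\nu)$ of the center. By Lemma 4 it is a gravitational QNM. By (7), any other mode in the strip satisfies

$$|\mathcal J|\le C\tau(1+\Gamma a)(1+T)^2\to0 .\tag{9}$$

*Case (i).* Put $a_*=\ln(2/s)/(2\Gamma)$ and $a_\pm=a_*\pm\delta/\Gamma$, with $\delta'\le\delta/2$. Then $\lambda\to0$, and for $|z|\to\infty$,

$$\mathcal J=1-\frac{i\lambda}{2z}e^{2iz}[1+O(1/z)]+O(\lambda/z).$$

Let $a\le a_-$. If $\eta a$ stays bounded, then $\mathcal J\to1$. If $\eta a\to\infty$, then $e^{2\eta a}/\eta$ increases with $\eta$, so in the strip

$$|\mathcal J-1|\le[1+o(1)]\,\frac{\sigma e^{2\eta a}}{2\eta}\le e^{-\delta}+o(1).$$

Both possibilities contradict (9).

At $a=a_+$ put $z=-i\Gamma a_*+\xi$. Then $\mathcal J\to1+e^{2i\xi}$ for bounded $\xi$, and Rouché's theorem gives a QNM with $\xi\to\pi/2$. It has $\eta a_+=\Gamma a_+-\delta+o(1)$, whereas the slow mode has $\eta a_+=\Gamma a_++o(1)$.

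*Case (ii).* Put $\sigma a_-=(1-\delta)\Lambda(s_0)$. By continuity, $g(\lambda)\ge(1+3\delta')\lambda/s_0$ for $\lambda\le\sigma a_-$ when $\delta'$ is small. Compactness then bounds $|\mathcal J|$ from below in the strip, which contradicts (9).

Put $\sigma a_+=\Lambda(s_1)$ for any $s_1>s_0$. There $\mathcal J$ has a zero with $\eta=\sigma/s_1$. It is off the imaginary axis, and by symmetry we may take $k>0$. Rouché's theorem gives a QNM with $\eta/\Gamma\to s_0/s_1<1$.

*Case (iii).* Put $a_\pm=(1\pm\delta)(c_l/\sigma^2\Gamma)^{1/3}$, with $\delta'<\delta$. Now ${\rm Im}\,z\to0$ throughout the strip. Since $\mathcal J$ has no real zeros, (9) requires $\lambda\to\infty$ and ${\rm Re}\,z\ge c$. In particular $a\gg\rho$ and $\Gamma_a=\Gamma[1+o(1)]$.

Write $zh_l(z)=-i\mathcal Me^{i\theta}$, with $\mathcal M$ and $\theta$ analytic and real on the positive axis. The Wronskian gives $d\theta/dz=\mathcal M^{-2}$. With $v=z/(\lambda\mathcal M^2)$,

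$$\mathcal J=1+\frac{e^{2i\theta}-1}{2iv}.$$

Here $v$ is bounded and $T$ is comparable to $1/|v|$. Thus (8) and (9) give

$$e^{2i\theta}=1-2iv+o(|v|^2).$$

We take the modulus, using ${\rm Im}\,v=O({\rm Im}\,z/\lambda)$ and ${\rm Im}\,\theta\simeq{\rm Im}\,z/\mathcal M^2$. This shows that $v\to0$, so $z$ approaches a positive zero $z_n$ of $j_l$. It also gives $-{\rm Im}\,z=[1+o(1)]\mathcal M^2|v|^2$, that is,

$$\eta=\frac{1+o(1)}{\sigma^2a^3|h_l(z_n)|^2}.\tag{10}$$

Since $|h_l|$ decreases on the positive axis, $\eta\ge[1-o(1)]\,c_l/(\sigma^2a^3)$. For $a\le a_-$ this lies outside the strip.

At $a=a_+$, Rouché's theorem applied to $\Delta/\lambda$ gives a QNM with $z\to z_1$. The derivation of (10) applies to it and yields $\eta/\Gamma\to(1+\delta)^{-3}<1$. ∎

## IV. Conclusion and Discussion

At strong coupling the axial spectrum is led by a slow gravitational mode. A cavity mode must become longer lived than this mode before it can overtake it, and this causes the delay. Along $\beta=\epsilon^p$ with $\epsilon\to0$, Theorem 2 gives

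$$a_{\rm crit}=\epsilon^{-p/2+o(1)}\quad(0<p\le2),\qquad a_{\rm crit}=\epsilon^{-(4+p)/6+o(1)}\quad(2\le p<8/3).$$

The threshold therefore grows as a power of $1/\epsilon$, in contrast with the logarithmic growth reported in GR [1] and at $\beta=1$ [5]. The scalar dominance found at $\beta=1$ does not occur before overtaking in this limit.

Theorem 1 also accounts for the non-oscillatory decay seen in Ref. [8], whose coupling parameter is $16\pi\beta$. The limiting exponent is $1/2$, to be compared with the fitted $0.44$. For $l=2$ and $16\pi\beta=0.005$, Eq. (5) gives $0.0109$ and their fit gives $0.0093$. The relative difference is of the order of $1/R\simeq0.09$.

The results are asymptotic. They do not cover the values $\epsilon=10^{-2}$, $\beta\ge0.1$ of Ref. [5], and they do not address reconnections or waveforms. We have not excluded jumps of $\Lambda$. As in Refs. [8,9], Eq. (1) is taken at face value, although strong coupling lies outside the regime in which dCS gravity is used as an effective theory.

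## Appendix A: Low frequency determinant

We prove Lemma 2 by matching at $x=\rho$. Note that $\ln\rho/\rho\le C\tau$.

*Interior.* Impose (4) together with $\Phi'+l\Phi/\rho=y$ at $\rho$. By (2), the weak form of (1) is $Q[\Xi,\Phi]=\Xi(\rho)\cdot y$ for all $\Xi$. Here $Q=E+P$ is bilinear and symmetric, with

$$P[\Xi,\Phi]=\int_I\Xi\cdot(V_b\mathsf P-\omega^2)\Phi\,dx+\Xi\cdot[-i\omega+O(R^{-10})]\Phi\big|_{x_-}+\Xi\cdot O(\tau/\rho)\Phi\big|_\rho .$$

Let $H_0$ be the space of fields with $\Psi(x_-)=0$. Integrating $u'=r\Pi$ from $x_-$, and $\chi'$ from $\rho$, gives

$$|\Phi|^2\le C\rho E[\Phi]\ \text{ on }H_0,\qquad |\Phi_0-(1/r,0)|^2\le C\rho\kappa .\tag{A1}$$

Thus $|P|\le C\tau E$ on $H_0$, and $Q$ is invertible there.

Equation (A1) also gives $\int_I|\Phi_0|^2\le C(\ln R+\rho^2\kappa)$ and $\int_IV_b\Psi_0^2\le C\Gamma_a$. Estimating $P$ term by term, we find

$$P[\Phi_0,\Phi_0]=-\frac{i\omega}4+\int_IV_b\Psi_0^2\,dx+O(\tau\Omega),\qquad |P[\Xi,\Phi_0]|^2\le C\tau\Omega\,E[\Xi]\quad(\Xi\in H_0).$$

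By (A1) and Cauchy-Schwarz, the bump integral equals $(\Gamma_a-\Gamma)/4+O(\sqrt\tau\,\Gamma_a)$. For $a\ge2\rho$, both that integral and $\Gamma_a-\Gamma$ are $O(\tau\Gamma)$.

Now write $\Phi=t\Phi_0+\tilde\Phi$ with $\tilde\Phi\in H_0$. Since $E[\Phi_0,\tilde\Phi]=0$, eliminating $\tilde\Phi$ and using Lemma 1 gives

$$Dt=b\cdot y,\qquad \Phi(\rho)=tb+Ky,\tag{A2}$$

where

$$4D=\Gamma_a-i\omega+O(\tau\Omega),\qquad |b|^2\le C\rho\Omega,\qquad \|K\|\le C\rho .$$

The error in $D$ contains $\sqrt\tau$ in the case specified in the lemma.

*Exterior.* Let $\psi_1\propto xj_l(\omega x)$ and $\psi_2\propto xh_l(\omega x)$ behave as $x^{l+1}/(2l+1)$ and $x^{-l}$ at small $\omega x$. Then $\sigma\psi_1(a)\psi_2(a)=\mathcal J-1$.

Put $d=x/(1+|\omega|x)$, $m_1=d^{l+1}e^{\eta x}$ and $m_2=d^{-l}e^{\eta x}$. We use the standard bounds [11] $|\psi_i|\le Cm_i$, and $Cd(x)^{l+1}d(\tilde x)^{-l}e^{\eta(x-\tilde x)}$ for the free Volterra kernel at $x\ge\tilde x$.

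For large $|x|$ with $|\arg x|\le3\pi/4$, the function $\delta V=V-L/x^2$ is analytic and of size $O(|x|^{-3}\ln|x|+R^3|x|^{-5})$. Hence $\int_\rho^\infty d\,\|\delta V\|dx\le C\tau$. Volterra iteration gives two matrix solutions of the equation without bump,

$$\Phi_i=\psi_i+O(\tau m_i),\qquad \Phi_i'=\psi_i'+O(\tau m_i/d),\qquad x\ge\rho .$$

For $\Phi_1$ we integrate outward from $\rho$. For the outgoing solution $\Phi_2$, at $|\omega|x\ge1$ we integrate along the ray $x+e^{-i\arg\omega}\mathbb R_+$, on which $|e^{i\omega x}|$ is constant. We then continue inward along the real axis.

Let $\Phi_+$ be the outgoing solution with the bump, and put $\bar a=\max(a,\rho)$. Beyond $\rho$ the frequency and the potential are small, so the Volterra kernel without bump is $O(e^{|x-\tilde x|/4})$. Since $V_b\le2\sigma e^{-2|x-\bar a|}$ there, one more iteration gives

$$\Phi_+-\Phi_2=O\big(\sigma m_2(\bar a)e^{|x-\bar a|/2}\big).$$

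The Wronskians at $\rho$ are therefore

$$\Phi_1'^T\Phi_+-\Phi_1^T\Phi_+'=1+O(\tau)+\int_\rho^\infty\Phi_1^TV_b\mathsf P\Phi_+dx={\rm diag}(\mathcal J,1)+O(\tau(1+T)),$$

$$\Phi_2^T\Phi_+'-\Phi_2'^T\Phi_+=-\int_\rho^\infty\Phi_2^TV_b\mathsf P\Phi_+dx=\rho^{-2l-1}O(\tau(1+T)).$$

In the first line, for $a\ge2\rho$, we used that $\psi_1\psi_2$ changes across the bump by $O(\tau m_1m_2)$. For $a<2\rho$, both the integral and $\mathcal J-1$ are $O(\sigma\rho)$. In the second line we used $\sigma\rho e^{2\eta\bar a}\le C\tau(1+T)$.

Solving for the data of $\Phi_+$ at $\rho$, we obtain

$$X:=\rho^l\Phi_+={\rm diag}(\mathcal J,1)+O(\tau(1+T)),\qquad Y:=\rho^l(\Phi_+'+l\Phi_+/\rho)=O(\tau(1+T)/\rho).\tag{A3}$$

*Matching.* A mode has $\Phi(\rho)=X\gamma$ and $y=Y\gamma$ for some vector $\gamma$. With (A2) this is a $3\times3$ linear system for $(t,\gamma)$. Its determinant is

$$\Delta/4=D\det(X-KY)-b^TY\,{\rm adj}(X-KY)\,b .$$

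Inserting the estimates above gives (7). ∎

## Appendix B: Exclusion of higher frequencies

We prove Lemma 3, taking $\delta\le1$. Let $\Phi$ be such a mode, and put $x_+=R^{5/4}$. Norms below refer to $[x_-,x_+]$ or the indicated subinterval.

The outgoing Volterra equation gives $\Phi'=ik\Phi+o(k)|\Phi|$ at $x_+$. Indeed, the tail of $V$ contributes a relative error $O(1/kx_+)$, and the bump contributes $O(\sigma e^{2\eta a}/k)$. Equation (4) gives the corresponding condition at $x_-$.

Write (1) as $-\Phi''+(V-k^2)\Phi=G$, with $G=(\omega^2-k^2)\Phi-V_b\mathsf P\Phi$. Put

$$B=k|\Phi(x_-)|+k|\Phi(x_+)|+\|G\|_1 .$$

We claim that

$$k\sup|\Psi|\le CB\ln R,\qquad k^2\|\Phi\|_2^2\le CB^2R^{3/2}\ln^2R .\tag{B1}$$

The claim implies the lemma. It gives

$$\|G\|_1\le3k\eta\|\Phi\|_1+\sigma\sup|\Psi|=o(B).$$

Integrating (3) then gives $B^2\le Ck^2\eta\|\Phi\|_2^2=o(B^2)$. Hence $B=0$ and $\Phi=0$.

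To prove (B1), let $W=qw^2$. Since $(\ln W)'=(18-8r)/r^2$, it has a single nondegenerate maximum. For a large constant $w_*$, define the barrier interval

$$[x_1,x_2]=\{W\ge k^2/4,\ w\ge w_*\}.$$

Constants depending on $w_*$ are written $C_*$.

*Outside the barrier.* Where $w\le w_*$ we have $\int\|V\|dx\le C_*k$, so Gronwall's inequality applies directly.

Where $w\ge w_*$ and $W\le k^2/4$, we have $\|V\|\le k^2/2$. The total variation of $V$ there is $O(k^2)$, because each entry is a sum of unimodal terms bounded by $CW$. We apply Gronwall's inequality to $|\Phi'|^2+\Phi^\dagger(k^2-V)\Phi$, whose derivative is at most $\|V'\||\Phi|^2+2|G||\Phi'|$ in modulus.

Thus $|\Phi'|+k|\Phi|\le C_*B$ outside the barrier. If the barrier is empty, (B1) follows.

*Inside the barrier.* Put $\zeta=Z/w=\chi+\mu\Psi/w$. The equations become

$$(r\Psi)'=r\Pi,\qquad (\Pi/r)'=(\mu qw\zeta-G_1-k^2\Psi)/r,\tag{B2}$$

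$$\zeta''=(W-k^2)\zeta+S,\qquad |S|\le C\Big[q|\zeta|+\frac f{rw}\Big(|\Pi|+\frac{|\Psi|}r\Big)+|G|\Big].\tag{B3}$$

At both ends $f/r\le C_*k$. The end values of $|\Pi|+k|\Psi|$ and $|\zeta'|+k|\zeta|$ are therefore at most $C_*B$. Throughout the barrier, $kr\le2w$. Let $w_2=w(x_2)\ge w_*$.

First, $m=\sup(|\Pi|+k|\Psi|)$ satisfies

$$m\le C_*B+C\int qw|\zeta|\,dx .\tag{B4}$$

To see this, split the barrier into three parts.

- On $x\le0$, apply Gronwall's inequality from the left, using $\int_{-\infty}^0(f/r)dx<\infty$.
- On $x\ge1/(2k)$, apply it from the right to the comparable quantity $|\Psi'|+k|\Psi|$, using $\int|U_1|dx\le Ck$.
- In between, integrate the first equation of (B2) from the left and the second from the right. Since $r$ increases, each of $k\sup|\Psi|$ and $\sup|\Pi|$ is bounded by data and sources plus half of the other.

Next let $B_\zeta$ be $\|S\|_1$ plus the end values of $|\zeta'|+k|\zeta|$. Where $W\le k^2$, the quantity $|\zeta'|^2+(k^2-W)|\zeta|^2$ decreases toward the maximum of $W$, apart from the source term. Where $W\ge k^2$, we integrate Kato's inequality $|\zeta|''\ge(W-k^2)|\zeta|-|S|$, which also bounds $\int|\zeta''|$. Together these give

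$$\sup|\zeta'|\le CB_\zeta,\qquad |\zeta|\le\frac{CB_\zeta}{\sqrt{k^2-W}}\ \ (W<k^2),\qquad \int_{W\ge k^2}(W-k^2)|\zeta|\,dx\le CB_\zeta .\tag{B5}$$

On the set $W\ge2k^2$, (B5) implies $\int qw|\zeta|\le CB_\zeta/w_2$ and $k^2\int|\zeta|^2\le CRB_\zeta^2$. For the second bound we used $\sup|\zeta|\le CRB_\zeta$.

The rest of the barrier has at most two components $J$, each touching an endpoint. On such a component $r$ is comparable to a constant $r_J$, and $|J|\le Cr_J$. By the form of $(\ln W)'$, the subset where $|W-k^2|\le\vartheta k^2$ has length at most $Cr_J\sqrt\vartheta$.

Put $h=\sqrt{r_J/k}$. The subset $J_0$ where $|W-k^2|\le h^{-2}$ has length $O(h)$. Any subinterval of $J$ whose length is a sufficiently large multiple of $h$ contains, by (B5), a point with $|\zeta|\le ChB_\zeta$. If $J$ is shorter than this, we use its endpoint. The bound on $\zeta'$ then gives

$$\sup_J|\zeta|\le C(h+1/k)B_\zeta .$$

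Hence $J_0$ contributes $O(r_JB_\zeta/k)$ to $\int_J|\zeta|$. So does the part with $W-k^2>h^{-2}$, by (B5). So does each dyadic range of $k^2-W$ between $h^{-2}$ and $k^2$. Therefore

$$\int_J|\zeta|\,dx\le C\,\frac{r_J}k\ln(2+kr_J)\,B_\zeta .$$

Now use $qw=W/w$, $kr\le2w$ and $kr_J\le Cw_2$. Over the whole barrier we obtain

$$\int qw|\zeta|\,dx\le CB_\zeta\ln w_2,\qquad k^2\int|\zeta|^2dx\le CB_\zeta^2R^{3/2}\ln R .\tag{B6}$$

Finally, integrating (B3) and using $kR\ge\delta$ gives

$$B_\zeta\le C_*B+\frac C{w_2}\int qw|\zeta|\,dx+\frac{Cm}{\delta\,w_2^{2/3}} .$$

By (B4) and (B6), the terms containing $B_\zeta$ on the right have total coefficient $O(\delta^{-1}w_2^{-2/3}\ln w_2)$. They can be absorbed once $w_*$ is large. Thus $B_\zeta\le C_*B$ and $m\le C_*B\ln R$. With (B6) and $\chi=\zeta-\mu\Psi/w$, this proves (B1). ∎

## Appendix C: Position of the slow mode relative to the cut

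We prove Lemma 4. By (A3), the outgoing condition on the disc is $\Phi'=-N_+\Phi$ at $\rho$, where

$$N_+=l/\rho-YX^{-1}=\big[l+O(\tau(1+T))\big]/\rho$$

is analytic and symmetric. Equation (A2) then shows that a mode has $t\ne0$, and we set $t=1$. The estimates of Appendix A give $|\Phi(\rho)|^2\le C\rho\Gamma_a$ and $|\Phi-(1/r,0)|^2\le C\rho\Gamma_a\to0$ on $I$. This proves the statement about the profile, and also that $\eta\int_I|\Phi|^2\to0$.

Integrate (3) over $I$. By Cauchy's estimate, replacing $N_+(\omega)$ by $N_+(-i\eta)$ costs $O(|k|\tau(1+T)\Gamma_a/\nu)=o(|k|)$. Likewise ${\rm Im}\,N_-=-k[1+o(1)]$. Hence

$$k\big[\tfrac14+o(1)\big]=\Phi(\rho)^\dagger\,{\rm Im}N_+(-i\eta)\,\Phi(\rho).\tag{C1}$$

Since $\Phi(\rho)\ne0$, it suffices to show that ${\rm Im}N_+(-i\eta)$ is definite with sign $(-1)^l$.

At $\omega=-i\eta$ the equation is real, so $\mathcal W=\Phi_+^\dagger\Phi_+'-\Phi_+'^\dagger\Phi_+$ is independent of $x$. At $\rho$ it equals $-2i\Phi_+^\dagger({\rm Im}N_+)\Phi_+$. Evaluating it at large $x$ shows that the bump does not affect it.

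We compute $\mathcal W$ by the Born expansion, as in the analysis of late time tails by Ching, Leung, Suen and Young [12]. Normalize the free outgoing solution as $p(\eta x)$. Here $p(\xi)$ is $e^\xi$ times a real polynomial in $1/\xi$ with constant term 1, and $p_{\xi\xi}=(1+L/\xi^2)p$. In the far region,

$$\delta V=\frac{4L\ln x+C_0}{x^3}+O\Big(\frac{\ln^2|x|}{|x|^4}+\frac{R^3}{|x|^5}\Big),$$

with $C_0$ a constant matrix. The Volterra equations on the two vertical rays from $x=1/\eta$ give

$$\mathcal W=-\int_{1/\eta-i\infty}^{1/\eta+i\infty}p(\eta x)^2\,\frac{4L\ln x+C_0}{x^3}\,dx+O(\eta^3\ln^2\eta+R^3\eta^4).$$

The error includes all higher Born terms. It is $o(\eta^2)$ because $\eta=o(R^{-2})$.

Deform the path to a Hankel contour and define $F(\alpha)=(2\pi i)^{-1}\int p^2\xi^{-\alpha}d\xi$. The square $p^2$ obeys

$$(p^2)_{\xi\xi\xi}=4(1+L/\xi^2)(p^2)_\xi-4L\xi^{-3}p^2 .$$

Integration by parts gives

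$$(\alpha+1)[\alpha(\alpha+2)-4L]\,F(\alpha+3)=4\alpha F(\alpha+1).$$

Hence $F(3)=0$ and $dF/d\alpha|_{\alpha=3}=-F(1)/L$.

The number $F(1)$ is the constant term of the Laurent series of $p^2$. The regular solution is $p(\xi)-(-1)^lp(-\xi)=O(\xi^{l+1})$, so $p^2=(-1)^lp(\xi)p(-\xi)+O(\xi)$. The product $p(\xi)p(-\xi)$ is a polynomial in $1/\xi$ with constant term 1. Thus $F(1)=(-1)^l$, and

$$\mathcal W=-8\pi i(-1)^l\eta^2\,[\mathbb 1+o(1)].$$

So ${\rm Im}N_+(-i\eta)$ is definite with sign $(-1)^l$, and (C1) completes the proof. ∎
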